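# The Gray–Pride theorem from Schanuel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Pride proved that a completely simple semigroup with finitely many left ideals is of type left-$\mathrm{FP}_n$ if and only if it has finitely many right ideals and its maximal subgroup is of type $\mathrm{FP}_n$. We give a one-page proof whose only homological input is Schanuel's lemma. The key point is that the kernel $K$ of any finite matrix over the monoid ring is generated by $eK$ and finitely many further elements, where $e$ is the identity of the maximal subgroup.

## 1. Introduction

Modules are left modules. For a monoid $M$, an *$m$-resolution* is an exact sequence
$$F_m\to\cdots\to F_0\to\mathbb Z\to0$$
of $\mathbb ZM$-modules, where $\mathbb Z$ is the trivial module and each $F_j$ is free of finite rank. Its *top kernel* is the kernel of the map leaving $F_m$. It extends to an $(m+1)$-resolution exactly when its top kernel is finitely generated.

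The monoid is of type *left-$\mathrm{FP}_n$* if it has an $n$-resolution. Type right-$\mathrm{FP}_n$ is defined dually, and for groups the two notions agree. A semigroup without identity has one of these properties if the monoid obtained by adjoining an identity has it.

**Theorem** (Gray and Pride [3, Theorems 4 and 5]). *Let $U$ be a completely simple semigroup, let $H$ be a maximal subgroup of $U$, and let $n\ge1$.*

1. *Suppose that $U$ has finitely many left ideals. Then $U$ is of type left-$\mathrm{FP}_n$ if and only if $U$ has finitely many right ideals and $H$ is of type $\mathrm{FP}_n$.*
2. *In general, $U$ is of type both left- and right-$\mathrm{FP}_n$ if and only if $U$ has finitely many left and right ideals and $H$ is of type $\mathrm{FP}_n$.*

The statements for $\mathrm{FP}_\infty$, meaning $\mathrm{FP}_n$ for every $n$, follow at once.

### Previous proofs

The hard implication is "if" in part 1. Gray and Pride pass from $H$ to a minimal left ideal, and from there to $U$. For each step they construct explicit free resolutions and compute their kernels. They treat degree one using a criterion of Kobayashi.

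Steinberg [5] later extended the study to infinitely many left ideals, using equivariant CW complexes and relation modules. The shortest earlier route to the theorem above that I know combines the algebraic ingredients of [5, §§3–4]. Write $S=U^1$, let $e$ be the identity of $H$, and let $I$ be the set of minimal right ideals of $U$. The route has five steps.

- The bimodule $\mathbb ZSe$ is projective over $\mathbb ZS$ and flat over $\mathbb ZH$. Tensoring with it turns a resolution for $H$ into a projective resolution of the module $\mathbb ZI$.
- The ideal $\mathbb ZU$ is a finitely generated projective module, so $\mathbb ZS/\mathbb ZU$ has a finite projective resolution.
- The kernel of $\mathbb ZI\to\mathbb Z$ is a direct sum of $|I|-1$ copies of $\mathbb ZS/\mathbb ZU$.
- Bieri's theorem on $\mathrm{FP}_n$ in short exact sequences [1, Proposition 1.4] gives a projective resolution of $\mathbb Z$ that is finitely generated through degree $n$.
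- The equivalence of the projective and free definitions of $\mathrm{FP}_n$, usually deduced from Schanuel's lemma, finishes the proof.

### What is new

The contribution of this note is a simpler proof of the hard implication. It keeps Schanuel's lemma and replaces the first four steps above by an elementary observation about matrices (Lemma 1) and a one-line identity (Lemma 2(i)). It needs no tensor products, non-free projective modules, results on short exact sequences, or topology. Nor does it construct a resolution for $S$ out of one for $H$. We choose generators of successive kernels arbitrarily and check that finitely many always suffice.

Three devices have precedents. Multiplying a resolution by $e$, which gives the easy implication, is from [3, §3]. Lemma 2(ii) is a version of Steinberg's argument for [5, Proposition 4.3]. Splitting a cycle along the minimal right ideals appears in [3, §5], for one particular resolution over a left group.

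The new observation is that this splitting works for every matrix, over every completely simple semigroup, once constant terms are removed. The constant terms never have to be computed, because they form a subgroup of $\mathbb Z^r$.

## 2. Two textbook facts

**Schanuel's lemma** (see [2, Proposition VIII.4.3]). *If a monoid is of type left-$\mathrm{FP}_n$ and $0\le m<n$, then the top kernel of each of its $m$-resolutions is finitely generated.*

The standard short proof is recalled in the appendix.

**Rees's theorem** (see [4, Chapter 3]). *Up to isomorphism, a completely simple semigroup has the form $U=I\times G\times\Omega$, where $G$ is a group and*
$$(i,g,\omega)(j,h,\mu)=(i,\;g\,p_{\omega j}\,h,\;\mu)$$
*for some elements $p_{\omega j}\in G$. Its maximal subgroups are the sets $\{i\}\times G\times\{\omega\}$. For any chosen $\omega_0\in\Omega$, one may arrange that $p_{\omega_0j}=1_G$ for all $j$.*

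Take such coordinates, with $H=\{i_0\}\times G\times\{\omega_0\}$, and put
$$S=U\sqcup\{1\},\qquad R_i=\{i\}\times G\times\Omega,\qquad e_i=(i,1_G,\omega_0),\qquad e=e_{i_0}.$$
If $U$ already has an identity, then $U=H$ and the theorem is a tautology. So it suffices to work with $S$.

The right ideals of $U$ are the unions of sets $R_i$, so there are finitely many exactly when $I$ is finite. Dually, there are finitely many left ideals exactly when $\Omega$ is finite. The multiplication rule gives two further facts.

**(a)** The $R_i$ are right ideals of $S$ that partition $U$, and $e_ieu=u$ for all $u\in R_i$. Indeed, left multiplication by $e_j$ on $U$ just replaces the first coordinate by $j$.

**(b)** The $\mathbb ZH$-module $e\mathbb ZS=\mathbb ZR_{i_0}$ is free, with basis $\{(i_0,1_G,\omega):\omega\in\Omega\}$.

## 3. The proof

Neither lemma assumes that $I$ or $\Omega$ is finite.

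**Lemma 1.** *Let $K$ be the kernel of a $\mathbb ZS$-linear map $d:(\mathbb ZS)^r\to(\mathbb ZS)^t$, with $r,t$ finite. Then $K$ is generated as a $\mathbb ZS$-module by $eK$ and at most $r$ further elements.*

*Proof.* Define the *constant term* of $x\in(\mathbb ZS)^r$ to be the vector in $\mathbb Z^r$ formed by the coefficients of $1\in S$. The constant terms of elements of $K$ form a subgroup of $\mathbb Z^r$. Choose $y_1,\dots,y_r\in K$ whose constant terms generate this subgroup. After subtracting an integer combination of the $y_j$, we need only consider elements $x\in K$ with constant term zero.

Such an element is a finite sum $x=\sum_i x_i$ with $x_i\in(\mathbb ZR_i)^r$. The map $d$ is right multiplication by a matrix, and $R_i$ is a right ideal, so $d(x_i)\in(\mathbb ZR_i)^t$. Since the $R_i$ are disjoint and $d(x)=0$, every $x_i$ lies in $K$. By (a), $x=\sum_i e_i(ex_i)$, which lies in the submodule generated by $eK$. ∎

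Let $\varepsilon:\mathbb ZS\to\mathbb Z$ be the sum of coefficients, and let $\Delta=\ker\varepsilon$. Thus $\varepsilon$ is a $0$-resolution with top kernel $\Delta$.

**Lemma 2.** *(i) The $\mathbb ZS$-module $\Delta$ is generated by $e\Delta$ and the elements $e_i-1$ for $i\in I$.*

*(ii) If $\Delta$ is finitely generated, then $I$ is finite.*

*Proof.* (i) The elements $u-1$ with $u\in U$ span $\Delta$. For $u\in R_i$, fact (a) gives
$$u-1=e_i\cdot e(u-e_i)+(e_i-1).$$

(ii) Let $\sigma:\Delta\to\bigoplus_{i\in I}\mathbb Z$ record the sum of the coefficients on each $R_i$. It is onto, since $\sigma(e_i-1)$ is the $i$th basis vector. For $u\in U$ and $x\in\Delta$, the element $ux$ is supported on a single $R_i$ and has coefficient sum zero, so $\sigma(ux)=0$. Hence $\sigma$ sends module generators of $\Delta$ to generators of the abelian group $\bigoplus_{i\in I}\mathbb Z$. ∎

**Proof of the Theorem.** For part 1, let $\Omega$ be finite. If $d:V\to W$ is $\mathbb ZS$-linear, its restriction $eV\to eW$ is $\mathbb ZH$-linear, with kernel $e(\ker d)$ and image $e(\operatorname{im}d)$. So by (b), multiplication by $e$ turns an $m$-resolution for $S$ with top kernel $K$ into an $m$-resolution for $H$ with top kernel $eK$.

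Suppose that $S$ is of type left-$\mathrm{FP}_n$. Taking $m=n$ shows that $H$ is of type $\mathrm{FP}_n$. Also $\Delta$ is finitely generated by Schanuel's lemma, so $I$ is finite by Lemma 2(ii).

Conversely, suppose that $I$ is finite and $H$ is of type $\mathrm{FP}_n$. Start with the $0$-resolution $\varepsilon$, and suppose it has been extended to an $m$-resolution with top kernel $K$, where $0\le m<n$. Schanuel's lemma, applied to $H$, shows that $eK$ is finitely generated over $\mathbb ZH$. Hence $K$ is finitely generated over $\mathbb ZS$, by Lemma 2(i) if $m=0$ and by Lemma 1 if $m\ge1$. So the resolution extends one more step. By induction, $S$ has an $n$-resolution.

For part 2, if $S$ is of type left- and right-$\mathrm{FP}_n$, then $I$ and $\Omega$ are finite by Schanuel's lemma, Lemma 2(ii) and their duals. Both implications now follow from part 1 and its dual. ∎

## 4. How far the argument extends

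This section is not needed for the Theorem. After [3, Corollary 2], Gray and Pride ask the following. If a semigroup has finitely many left and right ideals, is it of type left-$\mathrm{FP}_n$ exactly when the maximal subgroup of its minimal ideal is of type $\mathrm{FP}_n$? They prove this for $n=1$. Our argument gives a positive answer when the ring of "constant terms" is left Noetherian, and an example shows that the answer is negative in general.

**Proposition.** *Let $S$ be any monoid with a completely simple ideal $U$, where $U$ has finitely many left and right ideals. Let $H$ be a maximal subgroup of $U$. Suppose that $\mathbb ZS/\mathbb ZU$ is left Noetherian, as is the case when $S\setminus U$ is finite. Then $S$ is of type left-$\mathrm{FP}_n$ if and only if $H$ is of type $\mathrm{FP}_n$.*

*Proof.* Since $U$ is an ideal, $e_iS=e_i(e_iS)\subseteq e_iU=R_i$. Thus $e_iS=R_i$, and (a) and (b) still hold.

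In Lemma 1, take the constant term of $x$ to be its image in $(\mathbb ZS/\mathbb ZU)^r$. The image of $K$ is a finitely generated module by hypothesis. The same proof, with $\mathbb ZS$-linear combinations of the $y_j$, shows that $K$ is generated by $eK$ and finitely many further elements.

Lemma 2(i) still holds because, for $s\in S$, we have $se\in U$ and $s-1=(se-1)-s(e-1)$. The proof of part 1 now applies. Lemma 2(ii) is not needed, since $I$ is assumed finite. ∎

**Example.** Let $\Gamma$ be an abelian group that is not finitely generated. Extend its multiplication to $S=\Gamma\sqcup\{a,b\}$ by
$$as=ga=a,\qquad bs=gb=b\qquad(s\in S,\ g\in\Gamma).$$
This monoid has two nonempty left ideals and four nonempty right ideals. Its minimal ideal $U=\{a,b\}$ has trivial maximal subgroups. We show that $S$ is not of type left-$\mathrm{FP}_2$.

Define $d:(\mathbb ZS)^2\to\mathbb ZS$ by $d(x,y)=x(a-1)+y(b-1)$. Its image is $\ker\varepsilon$, because $g-1=(a-1)-g(a-1)$ for $g\in\Gamma$. So $d$ and $\varepsilon$ form a $1$-resolution. The map $d$ vanishes on $(\mathbb ZU)^2$, while
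$$d(x,y)=\varepsilon(x)a+\varepsilon(y)b-x-y\qquad(x,y\in\mathbb Z\Gamma).$$
Therefore
$$\ker d\,/\,(\mathbb ZU)^2\cong\{(x,-x):x\in\mathbb Z\Gamma,\ \varepsilon(x)=0\},$$
which is a copy of the augmentation ideal of $\mathbb Z\Gamma\cong\mathbb ZS/\mathbb ZU$. That ideal maps onto $\Gamma$, regarded as a trivial $\Gamma$-module, by $g-1\mapsto g$. Hence $\ker d$ is not finitely generated. By Schanuel's lemma, $S$ is not of type left-$\mathrm{FP}_2$.

## Appendix: proof of Schanuel's lemma

Write $V\sim V'$ if $V\oplus Q\cong V'\oplus Q'$ for some free modules $Q,Q'$ of finite rank. This relation preserves finite generation.

Let $p:F\to V$ and $p':F'\to V'$ be surjections from free modules of finite rank, with $V\sim V'$. We claim that $\ker p\sim\ker p'$. Replacing $p$ and $p'$ by $p\oplus\mathrm{id}_Q$ and $p'\oplus\mathrm{id}_{Q'}$, we may assume that $V=V'$. The module
$$\{(x,x')\in F\oplus F':p(x)=p'(x')\}$$
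projects onto $F$ with kernel $\ker p'$, and onto $F'$ with kernel $\ker p$. Both projections split, so $\ker p\oplus F'\cong\ker p'\oplus F$, proving the claim.

By induction on $m$, the top kernels of any two $m$-resolutions are related by $\sim$. For $m<n$, truncating an $n$-resolution gives an $m$-resolution whose top kernel is the image of $F_{m+1}$, which is finitely generated. So every $m$-resolution has a finitely generated top kernel. ∎
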